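\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsthm, amssymb}
\usepackage{amsmath}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\begin{document}
\title{Separators for Shallow Minor-Free Graphs via Breadth-First Search}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wulff-Nilsen (ICALP'$14$) showed that in a vertex-weighted graph with $m$ edges and $n$ vertices, one can find either $K_h$ as a depth $O(\ell\log n)$-minor or a separator of size $O(n/\ell+h^2\ell\log n)$ in $O(h\ell m^{1+\epsilon}+h^2n\log n)$ time. His proof relies on randomized decremental distance oracles. We give a short proof that needs only breadth-first search. The algorithm is deterministic and runs in $O(h\ell m+n)$ time. The observation behind it is that the size bound leaves room for $n/(h\ell)$ vertices in each tree of the minor, and that trees this large exhaust the graph in $h\ell$ rounds. We also give an elementary $O(hm+n)$ time algorithm with separator size $O(n/\ell+h^6\ell\log n)$, from which the other two theorems of his paper follow.
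\end{abstract}

\section{Introduction}
A separator of a vertex-weighted graph is a set of vertices whose deletion leaves no component with more than a fixed fraction of the weight. Divide-and-conquer algorithms need separators that are both small and quick to compute. Separators of size $O(\sqrt n)$ exist in planar graphs by the theorem of Lipton and Tarjan~\cite{LT}, and in graphs excluding a fixed minor by that of Alon, Seymour, and Thomas~\cite{AST}.

Plotkin, Rao, and Smith~\cite{PRS} showed that small separators exist even if only shallow minors are excluded. In $O(mn/\ell)$ time, their algorithm finds either $K_h$ as a depth $O(\ell\log n)$-minor or a separator of size $O(n/\ell+h^2\ell\log n)$. Wulff-Nilsen~\cite{WN11,WN14} gave faster implementations. The main theorem of~\cite{WN14} (Theorem~1 there) has the same guarantee with running time $O(h\ell m^{1+\epsilon}+h^2n\log n)$. It is proved by maintaining $h-1$ decremental distance oracles of Roditty and Zwick~\cite{RZ}. Theorems~2 and~3 of~\cite{WN14} concern $h=O(1)$ and $\ell=n^{\Omega(1)}$ and only report the existence of the minor. They give size $O(n/\ell+\ell\log n)$ in time $O(n^{1+\epsilon}\sqrt\ell+n^{2+\epsilon}/\ell^{3/2})$, and size $O(n/\ell)+\tilde O(\ell\sqrt n)$ in time $O(n^{1+\epsilon}\sqrt\ell)$. Their proofs further involve recursive clusterings, dense distance graphs, and spanners. More recently, Bonnet, Korhonen, Le, Li, and Masa\v{r}\'ik~\cite{BKLLM} and Le and Spalding-Jamieson~\cite{LS} found $O(\sqrt n)$-size separators in linear time for fixed $h$. Their separator theorems are stated for minors of unrestricted depth.

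We prove the main theorem of~\cite{WN14} with no dynamic data structure and with the better, deterministic time bound $O(h\ell m+n)$. The oracles serve to find each tree of the minor without searching the whole graph. We do search the whole graph for each tree, but we arrange for there to be few trees. Fewer than $h$ trees end up in the separator, so padding each of them to $n/(h\ell)$ vertices costs only $n/\ell$. All trees ever built are disjoint, so there are then at most $h\ell+1$ of them. The rest is the scheme of~\cite{AST,PRS}. Trees are also padded in~\cite{WN11,WN14}, but only to size $O(h\ell\log n)$. What we add is that the term $n/\ell$ can pay for the padding.

Our second algorithm runs in $O(hm+n)$ time and gives size $O(n/\ell+h^6\ell\log n)$. It yields Theorems~2 and~3 of~\cite{WN14} in $O(n^{1+\epsilon})$ time and for all $\ell$. From~\cite{BKLLM} we take the idea of lengthening vertices that have many descendants in a search tree and then forming a minor from random root paths; see also~\cite{KL,LS}. We combine it with region growing under lengths~\cite{LR} and with the deletion of evenly spaced layers~\cite{KPR}. None of our proofs uses a result from the literature.

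Section~\ref{sec:Prelim} fixes notation, and Section~\ref{sec:Generic} describes the procedure that both algorithms share. The main theorem is proved in Section~\ref{sec:Main}. The second algorithm, which the main theorem does not need, is in Section~\ref{sec:Lengths}. We close with some remarks in Section~\ref{sec:Concl}. A standard edge count is left to the appendix.

\section{Preliminaries}\label{sec:Prelim}
Let $G=(V,E)$ be a simple undirected graph with $n$ vertices, $m$ edges, and non-negative vertex weights $w$. Functions on vertices are extended to sets and paths by summation. A vertex set is \emph{heavy} if its weight exceeds $w(V)/2$, and \emph{light} otherwise. A \emph{separator} is a set $S\subseteq V$ such that every component of $G-S$ is light. (This is stricter than the balance $2/3$ obtained in~\cite{WN14}.) We write $\partial U$ for the set of vertices outside $U$ that have a neighbor in $U$. A \emph{certificate of $K_h$ as a depth $L$-minor} is a collection of $h$ vertex-disjoint trees in $G$, each of radius at most $L$, every two of which are joined by an edge. A \emph{root path} of a rooted tree is a path in the tree that starts at the root.

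The components of $G$ can be found in $O(m+n)$ time. If none is heavy then $\emptyset$ is a separator, and otherwise any separator of the heavy component is one of $G$. So we assume that $G$ is connected, that $w(V)=1$, and that $n,h\geq2$. In particular, $n=O(m)$. For the given integer $\ell\geq1$, put
\[
  L=2\ell\lceil\log_2(4n)\rceil .
\]
The next lemma is the counting argument of~\cite{PRS}.

\begin{lemma}\label{Lem:Count}
Let $1\leq X\leq 2n$ be an integer and let $n_1,n_2,\ldots$ be non-negative integers with sum at most $X$. Put $a_i=\sum_{j<i}n_j$ and $b_i=X-\sum_{j\leq i}n_j$. Then $\ell n_i\leq\min\{a_i,b_i\}$ for some $i\leq L+1$.
\end{lemma}
\begin{proof}
If $\ell n_i>a_i$ then $a_{i+1}>(1+1/\ell)a_i$, and in particular $a_{i+1}\geq1$. If this happens for $k\geq1$ indices then $X\geq(1+1/\ell)^{k-1}\geq2^{(k-1)/\ell}$, so $k\leq L/2$. If $\ell n_i>b_i$ then $b_{i-1}>(1+1/\ell)b_i$, and the same argument read backwards shows that this too happens for at most $L/2$ indices.
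\end{proof}

\section{A Generic Procedure}\label{sec:Generic}
Like the algorithms of~\cite{AST,PRS,CLS}, ours maintain a shrinking heavy set $U$, initially $V$. It is changed by only one operation. Suppose that $Z\subseteq U$ and that $U\setminus Z$ is divided into \emph{parts} with no edges between different parts. To \emph{cut along $Z$} means the following: if some part is heavy, replace $U$ by that part; otherwise output $\partial U\cup Z$ and halt the whole algorithm.

A set that is output in this way is a separator. Indeed, each remaining component lies in a part or in $V\setminus U$, and all of these sets are light. Moreover, a cut along $Z$ adds only vertices of $Z$ to $\partial U$. Hence the output is contained in the union of the sets along which we have cut.

Procedure \texttt{shrink} in Figure~\ref{fig:shrink} uses breadth-first search (BFS) to cut until $G[U]$ has small radius. The layer chosen in line~$3$ may be empty.

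\begin{figure}[!ht]
\begin{tabbing}
\quad\=\qquad\=\quad\=\kill
\>\texttt{Procedure shrink}\\
\>1.\>loop\\
\>2.\>\>grow a BFS tree in $G[U]$ from any $u\in U$, with layers $N_1=\{u\},N_2,\ldots$;\\
\>\>\>write $I_i=N_1\cup\cdots\cup N_{i-1}$ and $R_i=U\setminus(I_i\cup N_i)$\\
\>3.\>\>stop the search at the first $i$ with $\ell|N_i|\leq\min\{|I_i|,|R_i|\}$\\
\>4.\>\>cut along $N_i$, with parts $I_i$ and $R_i$\\
\>5.\>\>if $I_i$ was kept, return the BFS tree on $I_i$
\end{tabbing}
\caption{Reducing the radius of $G[U]$.}\label{fig:shrink}
\end{figure}

\begin{lemma}\label{Lem:Shrink}
A call to \texttt{shrink} takes $O(m)$ time. Unless it halts the algorithm, it returns a spanning tree of the new $G[U]$ whose root paths have at most $L$ vertices each. Over all calls, the layers cut in line~$4$ have at most $n/\ell$ vertices in total.
\end{lemma}
\begin{proof}
Lemma~\ref{Lem:Count} with $n_i=|N_i|$ and $X=|U|$ gives $i\leq L+1$ in line~$3$, which bounds the root paths. We keep track of $|U|$ and $w(U)$, so $R_i$ need not be listed. An iteration that keeps $R_i$ then takes time proportional to the number of edges incident to $I_i$, and it removes $I_i$ from $U$. Such iterations take $O(m)$ time in total, and so does the last iteration of the call. Finally, charge $|N_i|$ evenly to the vertices of a part that is not kept. A vertex is charged at most once, and by at most $1/\ell$.
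\end{proof}

\section{A Fast Separator Theorem via Large Trees}\label{sec:Main}
The first algorithm is given in Figure~\ref{fig:first}. It maintains a collection $\mathcal M$ of trees, which it pads to size
\[
  s=hL+\lceil n/(h\ell)\rceil .
\]

\begin{figure}[!ht]
\begin{tabbing}
\quad\=\qquad\=\quad\=\kill
\>\texttt{Algorithm largetrees}\\
\>1.\>$U\leftarrow V$, $\mathcal M\leftarrow\emptyset$\\
\>2.\>loop\\
\>3.\>\>$T\leftarrow\texttt{shrink}$\\
\>4.\>\>discard from $\mathcal M$ every tree that has no neighbor in $U$\\
\>5.\>\>for each tree of $\mathcal M$, pick a neighbor in $U$;\\
\>\>\>let $T'$ be the smallest subtree of $T$ containing the root and these neighbors\\
\>6.\>\>extend $T'$ within $T$, one leaf at a time, until it has $\min\{s,|U|\}$ vertices\\
\>7.\>\>add $T'$ to $\mathcal M$; if $|\mathcal M|=h$, output $\mathcal M$ and halt\\
\>8.\>\>cut along $V(T')$, with the single part $U\setminus V(T')$
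\end{tabbing}
\caption{Finding a separator or a shallow minor in at most $h\ell+1$ iterations.}\label{fig:first}
\end{figure}

\paragraph{Correctness:}
In line~$5$, $T'$ has at most $1+(h-1)L\leq s$ vertices, so line~$6$ is well defined. The tree $T'$ is a subtree of $T$ containing the root, so its radius is at most $L$. It lies in $U$ and is therefore disjoint from all earlier trees, and it contains a neighbor of every other tree in $\mathcal M$. Thus an output in line~$7$ is a certificate of $K_h$ as a depth $L$-minor. Any other output comes from a cut and is a separator.

\paragraph{Separator size:}
Since $U$ only shrinks, a discarded tree never again meets $\partial U$. So the separator is covered by the layers cut by \texttt{shrink} and the at most $h-1$ trees in $\mathcal M$. Its size is at most $n/\ell+(h-1)s\leq2n/\ell+h^2L$.

\paragraph{Running time:}
Every iteration but the last removes $s\geq n/(h\ell)$ vertices from $U$ in line~$8$, so there are at most $h\ell+1$ iterations. Each takes $O(m)$ time: line~$3$ by Lemma~\ref{Lem:Shrink}, and lines $4$--$8$ by scanning the edges of $G$ and traversing $T$.

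\medskip
This proves the main theorem.

\begin{theorem}\label{Thm:Main}
Let $G$ be a vertex-weighted graph with $m$ edges and $n$ vertices and let $h,\ell\in\mathbb N$. In deterministic $O(h\ell m+n)$ time, one can find either a certificate of $K_h$ as a minor of depth $L=2\ell\lceil\log_2(4n)\rceil$ or a separator of size at most $2n/\ell+h^2L=O(n/\ell+h^2\ell\log n)$.
\end{theorem}

\section{Speed-up using Vertex Lengths}\label{sec:Lengths}
We now reduce the number of calls to \texttt{shrink} to $h$, at the price of a higher power of $h$ in the separator size. Each call gives a tree. We use vertex lengths to steer later trees away from the busy vertices of earlier ones, and we select the minor only at the end.

\subsection{Searching with lengths}
Every vertex $v$ will have a positive integer \emph{length} $x(v)$. Lengths may increase between calls to \texttt{shrink}, but $x(V)\leq2n$ at all times. For a search from $u$, let $d(v)$ be the least length $x(P)$ of a $uv$-path $P$ in $G[U]$, both ends included, or $\infty$ if there is no such path. For $i\geq1$, redefine
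\[
  I_i=\{v\in U: d(v)<i\},\quad N_i=\{v\in U: d(v)-x(v)<i\leq d(v)\},\quad R_i=U\setminus(I_i\cup N_i).
\]
No edge joins $I_i$ to $R_i$, since $d(v')-x(v')\leq d(v)$ for adjacent $v,v'\in U$. The layers and a shortest path tree are computed by a BFS in which $v$ stays for $x(v)$ consecutive layers, after which its unvisited neighbors enter as its children. In line~$3$ of \texttt{shrink}, we now stop at the first $i$ satisfying the conclusion of Lemma~\ref{Lem:Count} for $n_i=|N_i|$ and $X=x(U)$.

\begin{lemma}\label{Lem:ShrinkLengths}
With these changes, a call to \texttt{shrink} takes $O(m)$ time. Unless it halts the algorithm, it returns a shortest path tree spanning the new $G[U]$ whose root paths have length at most $L$. Over all calls, the layers cut have at most $2n/\ell$ vertices in total.
\end{lemma}
\begin{proof}
Again $i\leq L+1$, so $d\leq L$ on $I_i$. We have $x(I_i)\leq\sum_{j\leq i}|N_j|\leq x(I_i\cup N_i)$, so the stopping rule gives
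\[
  \ell|N_i|\leq\min\{x(U\setminus R_i),\,x(U\setminus I_i)\}.
\]
Hence $|N_i|$ can be charged to the vertices that are not kept, at most $x(v)/\ell$ to each $v$. No vertex is charged twice. The time analysis is that of Lemma~\ref{Lem:Shrink}, with an extra $O(x(I_i\cup N_i))$ per iteration. Within one call, the sets $I_i\cup N_i$ are non-empty and disjoint, so the extra time is $O(n)$.
\end{proof}

\subsection{Identifying a small separator}
Put $\lambda=2h^4L$, and assume for now that
\begin{equation}\label{eq:small}
  h^2\ell\lambda\leq n .
\end{equation}
The algorithm is given in Figure~\ref{fig:second}. We write $r_t$ for the root of $T_t$ and $P_t(z)$ for the root path of $T_t$ that ends in $z$.

\begin{figure}[!ht]
\begin{tabbing}
\quad\=\qquad\=\quad\=\kill
\>\texttt{Algorithm lengths}\\
\>1.\>$U\leftarrow V$, and $x(v)\leftarrow1$ for all $v\in V$\\
\>2.\>for $t=1,\ldots,h$\\
\>3.\>\>$T_t\leftarrow\texttt{shrink}$, and compute all layers $N_1,N_2,\ldots$ of $G[U]$ from $r_t$\\
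\>4.\>\>pick a residue $\rho$ modulo $h\ell$ minimizing $\sum_{i\equiv\rho}|N_i|$, and let $Z=\bigcup_{i\equiv\rho}N_i$\\
\>5.\>\>cut along $Z$, with the components of $G[U\setminus Z]$ as parts; let $U_t$ be the new $U$\\
\>6.\>\>for each $v\in U_t$, let $f_t(v)=w(\{z\in U_t: v\in P_t(z)\})$ and add $\lfloor\lambda f_t(v)\rfloor$ to $x(v)$\\
\>7.\>report that $K_h$ is a depth $L$-minor of $G$
\end{tabbing}
\caption{Finding a separator or detecting a shallow minor in $h$ iterations.}\label{fig:second}
\end{figure}

We first check that $x(V)\leq2n$ is maintained. The set $U_t$ induces a connected graph and avoids $Z$, so for every $i\equiv\rho$ it lies entirely in $I_i$ or entirely in $R_i$. Hence the values of $d$ on $U_t$ differ by less than $h\ell$. These values are integers and increase strictly along a root path of $T_t$, so such a path has at most $h\ell$ vertices in $U_t$. Therefore
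\[
  \sum_{v\in U_t}f_t(v)=\sum_{z\in U_t}w(z)\,|P_t(z)\cap U_t|\leq h\ell .
\]
Each iteration thus adds at most $h\ell\lambda$ to $x(V)$, and~\eqref{eq:small} gives $x(V)\leq2n$.

The layer sizes in line~$3$ sum to $x(U)$, so each of the at most $h$ sets $Z$ has at most $2n/(h\ell)$ vertices. Together with Lemma~\ref{Lem:ShrinkLengths}, this bounds the size of any separator that is output by $4n/\ell$. The values $f_t(v)$ are subtree sums in $T_t$, so an iteration takes $O(m)$ time and the algorithm takes $O(hm)$ time.

\subsection{Identifying a minor}
\begin{lemma}\label{Lem:Minor}
If line~$7$ is reached then $K_h$ is a depth $L$-minor of $G$, and a certificate can be found in $O(n)$ expected time.
\end{lemma}
\begin{proof}
Let $p<q$ and let $Q$ be a root path of $T_q$. Every $v\in Q$ lies in $U_p$ and had length more than $\lambda f_p(v)$ when $T_q$ was built. At that time $Q$ had length at most $L$, so
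\begin{equation}\label{eq:meet}
  w(\{z\in U_p: P_p(z)\mbox{ meets }Q\})\leq\sum_{v\in Q}f_p(v)\leq\frac L\lambda=\frac1{2h^4}.
\end{equation}
In particular $r_p\notin Q$, since otherwise the left side would be $w(U_p)>1/2$.

For each two-element subset $e$ of $\{1,\ldots,h\}$, independently draw a vertex $z_e\in U_h$, taking $z$ with probability $w(z)/w(U_h)\leq2w(z)$. Consider the $h(h-1)$ paths $P_t(z_e)$ with $t\in e$. A \emph{collision} is an intersection between two of them, $P_p(z_e)$ and $P_q(z_{e'})$, with $p<q$ and $e\neq e'$. Fixing $z_{e'}$ and applying~\eqref{eq:meet} and $U_h\subseteq U_p$, we see that a given collision has probability at most $1/h^4$. There are fewer than $h^4/2$ pairs of paths, so with probability more than $1/2$ no collision occurs. Assume that this is the case.

For each $e=\{p,q\}$ with $p<q$, the paths $P_p(z_e)$ and $P_q(z_e)$ share the vertex $z_e$. Shorten $P_p(z_e)$ so that it ends just before its first vertex on $P_q(z_e)$. It still contains $r_p$, and it is now disjoint from $P_q(z_e)$ and joined to it by an edge. Let $B_t$ be the union of the $h-1$ resulting paths taken from $T_t$. It is a subtree of $T_t$ containing $r_t$, so its radius is at most $L$. For $p<q$, a path of $B_p$ and a path of $B_q$ are disjoint: by the shortening if both belong to $e=\{p,q\}$, and by the absence of collisions otherwise. The two paths of $\{p,q\}$ provide an edge between $B_p$ and $B_q$. So $B_1,\ldots,B_h$ is a certificate.

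After computing prefix sums of the weights in $U_h$, drawing the vertices, building the trees, and testing them for disjointness takes $O(h^2L)=O(n)$ time. The expected number of attempts is at most two.
\end{proof}

It remains to remove assumption~\eqref{eq:small}. It says that $\ell\leq\ell^*$, where $\ell^*=\sqrt{n/(4h^6\lceil\log_2(4n)\rceil)}$. If $\ell>\ell^*$, we run the algorithm with $\lfloor\ell^*\rfloor$ in place of $\ell$, or output $V$ if $\ell^*<1$. The depth does not increase, and the separator has size at most $8n/\ell^*=O(h^6\ell^*\log n)=O(h^6\ell\log n)$. We have obtained our second result.

\begin{theorem}\label{Thm:Linear}
Let $G$ be a vertex-weighted graph with $m$ edges and $n$ vertices and let $h,\ell\in\mathbb N$. In deterministic $O(hm+n)$ time, one can either correctly report that $K_h$ is a depth $O(\ell\log n)$-minor of $G$ or find a separator of size $O(n/\ell+h^6\ell\log n)$. In the former case, a certificate can be found in $O(n)$ further expected time.
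\end{theorem}

The time bounds in Theorems~2 and~3 of~\cite{WN14} do not depend on $m$. By Lemma~\ref{Lem:Dense} in the appendix, we may stop reading the input and report a minor as soon as we have seen more than $cn^{1+\epsilon}$ edges, for a certain $c=O(h^2\log h)$. This gives the following.

\begin{corollary}\label{Cor:NoM}
For any constant $\epsilon>0$, the report or the separator of Theorem~\ref{Thm:Linear} can be obtained in deterministic $O(\mathrm{poly}(h)n^{1+\epsilon})$ time.
\end{corollary}

For $h=O(1)$, this is size $O(n/\ell+\ell\log n)$ in time $O(n^{1+\epsilon})$, which implies both of those theorems.

\section{Concluding Remarks}\label{sec:Concl}
All three theorems of~\cite{WN14} can be proved with breadth-first search alone, and the resulting algorithms are deterministic and faster. The two algorithms given here are incomparable. The first retains the factor $h^2$ of~\cite{PRS} but calls \texttt{shrink} up to $h\ell+1$ times, while the second makes $h$ calls and has the factor $h^6$. Can size $O(n/\ell+h^2\ell\log n)$ and depth $O(\ell\log n)$ be achieved in $O(\mathrm{poly}(h)(m+n))$ time?

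\begin{thebibliography}{99}
\bibitem{AST} N.~Alon, P.~Seymour, and R.~Thomas. A separator theorem for nonplanar graphs. \emph{J. Amer. Math. Soc.} 3(4):801--808, 1990.
\bibitem{BKLLM} \'E.~Bonnet, T.~Korhonen, H.~Le, J.~Li, and T.~Masa\v{r}\'ik. Separator theorem for minor-free graphs in linear time. \emph{STOC} 2026. arXiv:2512.01587.
\bibitem{CLS} J.~Conroy, H.~Le, and J.~Spalding-Jamieson. $K_h$-minor-free graphs have balanced separators of size $O(h\sqrt n)$. arXiv:2611.00663, 2026.
\bibitem{KPR} P.~Klein, S.~Plotkin, and S.~Rao. Excluded minors, network decomposition, and multicommodity flow. \emph{STOC} 1993.
\bibitem{KL} T.~Korhonen and D.~Lokshtanov. Induced-minor-free graphs: separator theorem, subexponential algorithms, and improved hardness of recognition. \emph{SODA} 2024.
\bibitem{LS} H.~Le and J.~Spalding-Jamieson. Flow-optimal separators for minor-free and induced-minor-free graphs in linear time via follow the regularized leader. arXiv:2611.05756, 2026.
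\bibitem{LR} T.~Leighton and S.~Rao. Multicommodity max-flow min-cut theorems and their use in designing approximation algorithms. \emph{J. ACM} 46(6):787--832, 1999.
\bibitem{LRT} R.~J.~Lipton, D.~J.~Rose, and R.~E.~Tarjan. Generalized nested dissection. \emph{SIAM J. Numer. Anal.} 16(2):346--358, 1979.
\bibitem{LT} R.~J.~Lipton and R.~E.~Tarjan. A separator theorem for planar graphs. \emph{SIAM J. Appl. Math.} 36(2):177--189, 1979.
\bibitem{PRS} S.~Plotkin, S.~Rao, and W.~D.~Smith. Shallow excluded minors and improved graph decompositions. \emph{SODA} 1994.
\bibitem{RZ} L.~Roditty and U.~Zwick. Dynamic approximate all-pairs shortest paths in undirected graphs. \emph{SIAM J. Comput.} 41(3):670--683, 2012.
\bibitem{WN11} C.~Wulff-Nilsen. Separator theorems for minor-free and shallow minor-free graphs with applications. \emph{FOCS} 2011. arXiv:1107.1292.
\bibitem{WN14} C.~Wulff-Nilsen. Faster separators for shallow minor-free graphs via dynamic approximate distance oracles. \emph{ICALP} 2014. Theorem numbers refer to arXiv:1407.6869.
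\end{thebibliography}

\appendix
\section{Details on dense graphs}
The following lemma is used only for Corollary~\ref{Cor:NoM}. It is an instance of the familiar fact that a graph is sparse if all its subgraphs have small separators (see, e.g.,~\cite{LRT}). The hidden constants depend only on $\epsilon$.

\begin{lemma}\label{Lem:Dense}
For any constant $\epsilon>0$ and any $h\geq2$, there is a $c=O(h^2\log h)$ such that every $n$-vertex graph with more than $cn^{1+\epsilon}$ edges has $K_h$ as a depth $O(\log n)$-minor.
\end{lemma}
\begin{proof}
Fix $\gamma>0$ with $(1+\gamma)(2/3+\gamma)^\epsilon\leq1$, and let $\ell=\lceil4/\gamma\rceil$. Suppose that $G$ excludes $K_h$ as a minor of depth $2\ell\lceil\log_2(4n)\rceil$. By Theorem~\ref{Thm:Main} with unit weights, every $k$-vertex subgraph $H$ of $G$ has a separator $S$ of size at most $\gamma k/2+2h^2\ell\lceil\log_2(4k)\rceil$. Choose $c=O(h^2\log h)$ so that this is at most $\gamma k$ whenever $k\geq c$.

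We show by induction on $k$ that $|E(H)|\leq ck^{1+\epsilon}$. This is clear for $k<c$, so let $k\geq c$. The components of $H-S$ have at most $k/2$ vertices each. Take them in order of decreasing size until at least $k/3$ vertices have been taken or none remain. This divides them into two groups of at most $2k/3$ vertices each. Adding $S$ to both groups gives two induced subgraphs of $H$ that cover $E(H)$. Their vertex counts satisfy $k_1,k_2\leq(2/3+\gamma)k<k$ and $k_1+k_2\leq(1+\gamma)k$. Hence
\[
  |E(H)|\leq ck_1^{1+\epsilon}+ck_2^{1+\epsilon}\leq c(1+\gamma)(2/3+\gamma)^\epsilon k^{1+\epsilon}\leq ck^{1+\epsilon}.\qedhere
\]
\end{proof}
\end{document}
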